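# The values of the curvature invariant on noncommutative polyballs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which numbers occur as the curvature of a finitely presented Hilbert module over a regular polyball, when the relations have algebraic coefficients. On the polydisc they are integers. On a noncommutative ball they are exactly the nonnegative algebraic numbers. On the products of one ball with polydiscs they are exactly the nonnegative means of bounded semialgebraic functions on tori. As soon as there are two noncommutative factors, they are exactly the nonnegative upper semicomputable real numbers, and no algorithm can approximate the curvature from the relations. We also decide when the curvature of graded modules is computable. The starting point is a noncommutative version of the boundary value theorem of Greene, Richter and Sundberg.

## Contents

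*Introduction*

1. *Boundary values of invariant subspaces*
2. *Polyballs with one noncommutative factor*
3. *Polyballs with two noncommutative factors*
4. *Graded modules and the Gauss–Bonnet–Chern formula*

*References*

## Introduction

Arveson [1] attached a curvature invariant to each commuting row contraction of finite rank. He proved that for graded modules it is the Euler characteristic of a finite free resolution, and he asked whether it is an integer for every pure module. Greene, Richter and Sundberg [11] showed that it is, by proving that inner multipliers have partially isometric boundary values. Fang extended Arveson's Gauss–Bonnet–Chern formula to submodules generated by arbitrary polynomials [8] and carried the theory to the polydisc [9]; see [26] for recent work. A noncommutative curvature was found by Popescu [22] and by Kribs [17]. Popescu later constructed it on all regular polyballs [23], and proved a Gauss–Bonnet–Chern formula for multi-graded modules [24].

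In the noncommutative theory every nonnegative real number is a curvature. The examples which show this use infinitely many relations or arbitrary real coefficients. They leave two questions open. What replaces integrality for a module given by finite data? Can the curvature be found from that data, as it is in the commutative theory by computing the rank of a matrix? We answer these questions here. The answers change completely when a second noncommutative factor is present.

We first fix notation. Let $\mathbf n=(n_1,\dots,n_k)\in\mathbb N^k$, and let $\mathcal F=F^2(H_{n_1})\otimes\cdots\otimes F^2(H_{n_k})$ be the tensor product of full Fock spaces. Its orthonormal basis $\{e_\alpha\}$ is indexed by tuples $\alpha=(\alpha_1,\dots,\alpha_k)$, where $\alpha_i$ is a word in the letters $1,\dots,n_i$. Write $|\alpha|\in\mathbb Z_+^k$ for the tuple of lengths, and $\mathbf n^{\mathbf q}=n_1^{q_1}\cdots n_k^{q_k}$. On $\mathcal F\otimes\mathbb C^r$ define $S_\alpha(e_\beta\otimes\xi)=e_{\alpha\beta}\otimes\xi$, and let $P_{\mathbf q}$ be the projection onto the span of the vectors $e_\alpha\otimes\xi$ with $|\alpha|=\mathbf q$.

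Up to unitary equivalence, the pure elements of finite rank in the regular polyball are the compressions $\mathbf T_{\mathcal M}$ of the creation operators to $\mathcal M^\perp$, where $\mathcal M\subset\mathcal F\otimes\mathbb C^r$ is a closed subspace invariant under all $S_\alpha$. By [23, Theorem 3.1], the multiplicity of $\mathcal M$ and the curvature of $\mathbf T_{\mathcal M}$ are given by
$$
m(\mathcal M)=\lim_{\mathbf q\in\mathbb Z_+^k}\mathbf n^{-\mathbf q}\operatorname{trace}[P_{\mathcal M}P_{\mathbf q}],\qquad \operatorname{curv}(\mathbf T_{\mathcal M})=r-m(\mathcal M). \tag{0.1}
$$

A *polynomial* is a finite linear combination of the vectors $e_\alpha\otimes\xi$. We call $\mathbf T_{\mathcal M}$ *finitely presented* if $\mathcal M$ is generated by finitely many polynomials with algebraic coefficients. Let $\mathcal C_r(\mathbf n)\subset[0,r]$ be the set of curvatures of these modules.

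Two classes of real numbers will appear.

* A *toric period* is the mean, over some torus $\mathbb T^l$, of a bounded real semialgebraic function defined over $\mathbb Q$. Examples are the real algebraic numbers and $2/\pi$. Up to a power of $\pi$, these are periods in the sense of [16].
* A real number $c$ is *upper semicomputable* if the set of rationals greater than $c$ is recursively enumerable. Such a number need not be computable.

**Main theorem.** *Let $r\ge1$.*

1. *If $\mathbf n=(1,\dots,1)$, then $\mathcal C_r(\mathbf n)=\{0,1,\dots,r\}$.*
2. *If $k=1$ and $n\geq 2$, then $\mathcal C_r(n)$ is the set of algebraic numbers in $[0,r]$.*
3. *If $n\ge2$, the union of the sets $\mathcal C_r(n,1,\dots,1)$, over all numbers of disc factors, is the set of toric periods in $[0,r]$.*
4. *If at least two of the $n_i$ exceed $1$, then $\mathcal C_r(\mathbf n)$ is the set of upper semicomputable numbers in $[0,r]$. Relations with integer coefficients suffice.*

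*There is an algorithm which approximates the curvature from the relations if and only if at most one $n_i$ exceeds $1$.*

Part (1) is due to Fang [9] and is included for comparison. Part (4) shows that, with two noncommutative factors, no Euler characteristic or index that can be computed from a presentation can equal the curvature in general.

In Section 1 we assign to every invariant subspace a boundary projection in the von Neumann algebra generated by a tensor product of Cuntz algebras. The multiplicity is the weight of this projection under the canonical KMS state. As a by-product we answer the question raised after [23, Proposition 3.14]. Section 2 proves parts (2) and (3), and Section 3 proves part (4).

Section 4 treats relations which are homogeneous for the total degree, the setting of Arveson's formula. Suppose there are at least two noncommutative factors. If the $n_i$ are not all equal, we again obtain every nonnegative upper semicomputable number. If they are all equal, the curvature is computable, but it can be transcendental and its vanishing is undecidable. We do not identify the exact set of values in this last case, nor in part (3) for a fixed positive number of discs.

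The closest earlier work is on Atiyah's question about $L^2$-Betti numbers [2, 10, 21]. The idea of reading the behaviour of a Turing machine from the size of a kernel is Grabowski's [10]. In those papers the size is measured by a trace. Here the algebra is fixed and the state is not a trace. This lets a machine create blank tape on a set of positive measure, and is the source of uncomputability. The form of part (4) was suggested by the theorem of Hochman and Meyerovitch on entropies [13].

Machines acting by prefix replacement appear in [3, 19], and our kernel vectors are history states in the sense of Feynman and Kitaev. A different undecidability theorem for tensor products of free algebras is proved in [18]. The Cuntz algebra factor occurs as a Poisson boundary of the Fock space in [4], and realizations like those of Lemma 2.1 are studied in [14].

## 1. Boundary values of invariant subspaces

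In this section we express the curvature as the weight of a projection. For finitely presented modules this becomes a question about kernels.

Let $\mathcal O=\mathcal O_{n_1}\otimes\cdots\otimes\mathcal O_{n_k}$ be the tensor product of Cuntz algebras, with $\mathcal O_1=C(\mathbb T)$. It is generated by isometries $v_{i,j}$ with $\sum_jv_{i,j}v_{i,j}^*=1$ for each $i$. Define $v_\alpha$ multiplicatively, so that $v_{\alpha\beta}=v_\alpha v_\beta$. The span $\mathcal L$ of the elements $v_\beta v_\alpha^*$ is a dense $*$-subalgebra. The formula
$$
\varphi(v_\beta v_\alpha^*)=\delta_{\alpha\beta}\,\mathbf n^{-|\alpha|}
$$
defines a gauge invariant state. It is a KMS state for the flow $v_{i,j}\mapsto n_i^{\sqrt{-1}\,t}v_{i,j}$.

Let $L^2$ be the GNS space of $\varphi$, and let $\mathcal R$ be the von Neumann algebra generated by $\mathcal O$ on $L^2$. We use the following standard facts about KMS states and modular theory [6]. The state $\varphi$ extends to a faithful normal state on $\mathcal R$, and
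$$
\varphi(v_\alpha a)=\mathbf n^{-|\alpha|}\varphi(av_\alpha),\qquad a\in\mathcal R. \tag{1.1}
$$
Right multiplications by elements of $\mathcal L$ are bounded on $L^2$ and form a weakly dense $*$-subalgebra of $\mathcal R'$.

On $M_r(\mathcal R)$ put $\varphi_r=\varphi\otimes\operatorname{trace}$. For a matrix $a$ over $\mathcal R$ with $r$ columns, $\ker a\in M_r(\mathcal R)$ denotes the projection onto its kernel.

Let $\tilde\beta$ be the tuple obtained by reversing the words of $\beta$. For a polynomial $f=\sum e_\beta\otimes\xi_\beta$, let $f(v)=\sum v_{\tilde\beta}\otimes\xi_\beta$, a column over $\mathcal L$. Define
$$
U_\alpha:\mathcal F\otimes\mathbb C^r\to L^2\otimes\mathbb C^r,\qquad U_\alpha f=\mathbf n^{|\alpha|/2}f(v)v_\alpha^*.
$$
If $|\alpha|=|\alpha'|=\mathbf q$, gauge invariance and the Cuntz relations give
$$
\varphi(v_{\alpha'}v_{\beta'}^*v_\beta v_\alpha^*)=\delta_{\alpha\alpha'}\delta_{\beta\beta'}\,\mathbf n^{-\mathbf q}.
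$$
Hence the $U_\alpha$ with $|\alpha|=\mathbf q$ extend to isometries with orthogonal ranges.

**Theorem 1.1.** *Let $\mathcal M\subset\mathcal F\otimes\mathbb C^r$ be any invariant subspace. The projections onto the spaces $\mathcal N_{\mathbf q}=\bigoplus_{|\alpha|=\mathbf q}U_\alpha\mathcal M$ increase to a projection $p_{\mathcal M}\in M_r(\mathcal R)$, and*
$$
m(\mathcal M)=\varphi_r(p_{\mathcal M}),\qquad \operatorname{curv}(\mathbf T_{\mathcal M})=\varphi_r(1-p_{\mathcal M}).
$$
*If $\mathcal M$ is generated by polynomials $f_1,\dots,f_s$, then $p_{\mathcal M}$ is the range projection of the matrix $A=[f_1(v)\ \cdots\ f_s(v)]$. In that case $\operatorname{curv}(\mathbf T_{\mathcal M})=\varphi_r(\ker A^*)$.*

*Proof.* Fix $i$, and let $g$ run over the one-letter words of the $i$-th factor. Since $\sum_gv_gv_g^*=1$, we have
$$
U_\alpha=n_i^{-1/2}\sum_gU_{\alpha g}S_g.
$$
As $\mathcal M$ is invariant, the spaces $\mathcal N_{\mathbf q}$ increase. Let $\mathcal N$ be the closure of their union.

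Right multiplication by $v_g^*$ maps $U_\alpha\mathcal M$ onto $U_{g\alpha}\mathcal M$. Right multiplication by $v_g$ maps $U_{g\alpha}\mathcal M$ onto $U_\alpha\mathcal M$, and it annihilates $U_{g'\alpha}\mathcal M$ for the other letters $g'$ of the same factor. The indices $\mathbf q$ with $q_i\ge1$ are cofinal. So $\mathcal N$ is invariant under all right multiplications, and its projection $p_{\mathcal M}$ belongs to $M_r(\mathcal R)$.

For $\xi\in\mathbb C^r$, the identity $1=\sum_{|\alpha|=\mathbf q}v_\alpha v_\alpha^*$ gives
$$
1\otimes\xi=\mathbf n^{-\mathbf q/2}\sum_{|\alpha|=\mathbf q}U_\alpha(e_{\tilde\alpha}\otimes\xi).
$$
Therefore
$$
\|P_{\mathcal N_{\mathbf q}}(1\otimes\xi)\|^2=\mathbf n^{-\mathbf q}\sum_{|\alpha|=\mathbf q}\|P_{\mathcal M}(e_\alpha\otimes\xi)\|^2.
$$
Sum over an orthonormal basis of $\mathbb C^r$ and pass to the limit. By (0.1), we get $\varphi_r(p_{\mathcal M})=m(\mathcal M)$.

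Finally, $U_\alpha S_\gamma f_j$ is a nonzero multiple of $f_j(v)v_{\tilde\gamma}v_\alpha^*$. Thus, when the $f_j$ generate $\mathcal M$, the space $\mathcal N$ is the closure of $A\mathcal L^s$. ∎

The next corollary answers the question after [23, Proposition 3.14], and removes the hypothesis on the characteristic function from [23, Theorem 2.7]. It can also be deduced from the monotonicity in [23, Lemma 1.1].

**Corollary 1.2.** *Every nonzero invariant subspace has positive multiplicity. A pure element of finite rank whose curvature equals its rank is a multiple of the universal model.*

*Proof.* If $\mathcal M\neq0$, then $p_{\mathcal M}\ne0$, and $\varphi_r$ is faithful. For the second statement, the Berezin kernel identifies the element with some $\mathbf T_{\mathcal M}$, where $r$ is its rank. Then $m(\mathcal M)=0$. ∎

**Corollary 1.3.** *The set $\mathcal C_r(\mathbf n)$ consists of the numbers $\varphi_r(\ker a)$, where $a$ is a matrix over $\mathcal L$ with $r$ columns and algebraic coefficients. All these numbers are upper semicomputable.*

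*The relations can be obtained effectively from $a$. They have integer coefficients if $a$ does, and they are homogeneous if the entries of $a$ have total degree zero.*

*Proof.* One inclusion is Theorem 1.1. Conversely, $a^*$ has the same range as the block row $[a^*v_\gamma]_{|\gamma|=\mathbf q}$. For large $\mathbf q$, every column of this row has the form $f(v)$ for a polynomial $f$. These polynomials have the stated properties.

Choose an integer $K>\|a\|^2$. The numbers $\varphi_r((1-a^*a/K)^j)$ are algebraic, can be computed exactly, and decrease to $\varphi_r(\ker a)$. ∎

Since $\varphi$ is a product state, $\mathcal C_r(\mathbf n)$ can only grow when factors are added. Curvature is also additive under direct sums. To realize a number $c\geq0$, it is therefore enough to realize its fractional part and add a free module.

**Corollary 1.4.** *Let $\mathbf n=(\mathbf n',1,\dots,1)$, with $l$ final entries equal to $1$. Let $\mathcal M$ be generated by polynomials. For $\zeta\in\mathbb T^l$, let $\mathcal M_\zeta$ be generated by the polynomials obtained by setting the last $l$ variables equal to $\zeta$. Then, for normalized Haar measure,*
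$$
\operatorname{curv}(\mathbf T_{\mathcal M})=\int_{\mathbb T^l}\operatorname{curv}(\mathbf T_{\mathcal M_\zeta})\,d\zeta.
$$

*Proof.* We have $\mathcal R=\mathcal R_{\mathbf n'}\bar\otimes L^\infty(\mathbb T^l)$, and the kernel of a decomposable operator is computed fibrewise. ∎

When all factors are discs, the integrand is $r-\operatorname{rank}A(\zeta)$, which is constant almost everywhere. This recovers part (1) of the main theorem.

## 2. Polyballs with one noncommutative factor

In this section we prove parts (2) and (3) of the main theorem. Let $\mathbb K$ be the field of real algebraic numbers. All semialgebraic sets and functions are defined over $\mathbb K$, or equivalently over $\mathbb Q$. A *rational function on a torus* is a quotient of real trigonometric polynomials with coefficients in $\mathbb K$. We use effective quantifier elimination and the basic structure of semialgebraic sets [5].

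**Lemma 2.1.** *Let $k=1$ and $n\geq2$, and fix $r,s,d$. Let $\mathcal M$ be generated by polynomials $f_1,\dots,f_s$ of degree at most $d$. Then $\operatorname{curv}(\mathbf T_{\mathcal M})$ is a semialgebraic function of the real and imaginary parts of their coefficients. A formula defining this function can be found effectively.*

*Proof.* Let $\mathcal W=\mathcal M\ominus\bigoplus_jS_j\mathcal M$. Then $\mathcal M=\bigoplus_\alpha S_\alpha\mathcal W$ by the Wold decomposition, and $\mathcal W$ is spanned by the vectors $P_{\mathcal W}f_l$. Let $\mathcal P$ be the space of polynomials of degree at most $d$, and put
$$
\mathcal K=\mathcal P+P_{\mathcal M}\mathcal P+\mathcal W.
$$
Its dimension is at most $N=2\dim\mathcal P+s$. From $P_{\mathcal M}=P_{\mathcal W}+\sum_jS_jP_{\mathcal M}S_j^*$ we obtain
$$
S_j^*P_{\mathcal M}u=S_j^*P_{\mathcal W}u+P_{\mathcal M}S_j^*u,\qquad u\in\mathcal P.
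$$
Taking $u=f_l$ shows that $S_j^*\mathcal W\subset\mathcal K$. The same identity then shows that $\mathcal K$ is invariant under every $S_j^*$.

Now consider data consisting of operators $B_1,\dots,B_n$ on $\mathbb C^{N'}$ with $N'\le N$, a map $C:\mathbb C^{N'}\to\mathbb C^r$, and orthonormal vectors $\xi_1,\dots,\xi_t\in\mathbb C^{N'}$. For $\alpha=j_1\cdots j_p$ put $B_\alpha=B_{j_p}\cdots B_{j_1}$, and set
$$
\Psi(Y)=\sum_jB_j^*YB_j,\qquad \Gamma\xi=\sum_\alpha e_\alpha\otimes CB_\alpha\xi.
$$
Call the data *admissible* if:

* (a) $\Psi(I)+C^*C=I$, and $\Psi$ has spectral radius less than $1$;
* (b) $\langle B_\alpha\xi_a,\xi_b\rangle=0$ for all $a,b$ and $1\le|\alpha|\le N$;
* (c) $\sum_a\sum_{|\alpha|\le d}|\langle f_l,S_\alpha\Gamma\xi_a\rangle|^2=\|f_l\|^2$ for every $l$.

These conditions are semialgebraic, since (c) involves only finitely many coefficients of $\Gamma\xi_a$.

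By (a), $\Gamma$ is an isometry with $S_j^*\Gamma=\Gamma B_j$. The spans of $\{B_\alpha\xi_a:1\le|\alpha|\le p\}$ stabilize by $p=N$, so (b) holds for all nonempty words. Thus the vectors $S_\alpha\Gamma\xi_a$ are orthonormal. Their closed span $\mathcal M'$ is invariant, and it contains $\mathcal M$ by (c). Formula (0.1) gives
$$
m(\mathcal M')=\sum_{a}\sum_\alpha n^{-|\alpha|}\|CB_\alpha\xi_a\|^2=\sum_a\langle Y\xi_a,\xi_a\rangle,
$$
where $Y$ is the unique solution of $Y=C^*C+n^{-1}\Psi(Y)$.

We always have $m(\mathcal M')\ge m(\mathcal M)$. Equality is attained: take $B_j=S_j^*|_{\mathcal K}$, let $C$ give the constant term, and let the $\xi_a$ be an orthonormal basis of $\mathcal W$. So $m(\mathcal M)$ is the minimum of a semialgebraic function over a semialgebraic family of sets. Quantifier elimination finishes the proof. ∎

**Lemma 2.2.** *Every toric period is the mean of a bounded rational function on some torus.*

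*Proof.* Let $\mathcal B$ be the $\mathbb K$-vector space of these means.

*Step 1.* We show that $\int_Zw\,d\zeta\in\mathcal B$ whenever $Z\subset\mathbb T^l$ is semialgebraic and $w$ is rational without poles on $\mathbb T^l$.

Almost everywhere, $1_Z$ is a sum of products of functions $(1\pm\operatorname{sgn}g_j)/2$, where the $g_j$ are nonzero trigonometric polynomials. Expanding the products, we may assume that $Z=\{g>0\}$ and $|g|\le1$.

By the Bernstein–Sato relation and Kashiwara's theorem [15], there is a polynomial $b\in\mathbb Q[s]$ whose roots are all negative, and a differential operator $P(s)$, such that
$$
P(s)g^{s+1}=b(s)g^s.
$$
Here $P(s)$ is polynomial in $s$ and has trigonometric polynomial coefficients. The equation is linear in these coefficients, so they may be taken over $\mathbb K$. For large $s$, integration by parts gives
$$
b(s)\int w\,g_+^s\,d\zeta=\int(P(s)^tw)\,g_+^{s+1}\,d\zeta.
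$$
Both sides are analytic for $\operatorname{Re}s>0$. Letting $s\downarrow0$, we get $\int_Zw\,d\zeta=\int w_1g_+\,d\zeta$, where $w_1=P(0)^tw/b(0)$ has no poles on $\mathbb T^l$. Finally, $2g_+=g+|g|$, and
$$
|g|=\frac1{2\pi}\int_0^{2\pi}\frac{g^2}{g^2\cos^2\theta+\sin^2\theta}\,d\theta.
$$
The last integrand is rational and bounded by $1$. This completes Step 1.

*Step 2.* Let $F$ be bounded and semialgebraic on $\mathbb T^l$. Over the complement of a null set, its graph is a finite union of bounded smooth semialgebraic pieces, each lying in an irreducible $l$-dimensional affine variety over $\mathbb K$. The mean of $F$ is $(2\pi)^{-l}$ times the sum of the integrals over these pieces of the algebraic form $y\,d\theta_1\wedge\dots\wedge d\theta_l$. Here $y$ is the last coordinate.

Pull each integral back by a resolution of singularities [12]. The resolution is proper, so the new domain has compact closure in the real points of a smooth variety, on which the form is regular.

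A smooth variety is Zariski locally an open subset of a hypersurface $Q(x,u)=0$ on which $\partial_uQ\ne0$, where $x=(x_1,\dots,x_l)$. There the form is $G(x,u)\,dx$, with $G$ rational and regular. Near a given real point, choose a small closed cube $I$ and a small disc $D\subset\mathbb C$ with real centre, both given by rational data. They can be chosen so that $G$ has no poles on $I\times\overline D$, and so that for $x\in I$ the polynomial $Q(x,\cdot)$ has exactly one zero $u(x)$ in $\overline D$, which is simple and lies in $D$. Then
$$
G(x,u(x))=\frac1{2\pi i}\int_{\partial D}G\,\frac{\partial_uQ}{Q}\,du.
$$
Taking real parts, this is the mean over $\eta\in\mathbb T$ of a real rational function $R(x,\eta)$ without poles on $I\times\mathbb T$.

Finitely many such charts cover the domain. Split it into semialgebraic parts, each lying in one chart and having constant orientation there. The mean of $F$ becomes a finite sum of terms
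$$
\pm(2\pi)^{-l}\int_{Z}\int_{\mathbb T}R(x,\eta)\,d\eta\,dx,\qquad Z\subset I.
$$
Parametrize $I$ by $x_j=a_j+b_j\sin\theta_j$ with $\cos\theta_j>0$. The factor $(2\pi)^{-l}$ is absorbed in the normalization of Haar measure, and each term has the form treated in Step 1. ∎

**Theorem 2.3.** *Parts (2) and (3) of the main theorem hold. If at most one $n_i$ exceeds $1$, the curvature can be approximated effectively from the relations.*

*Proof.* By Lemma 2.1 and Corollary 1.4, the curvature is the mean of an effectively given bounded semialgebraic function on $\mathbb T^l$, where $l$ is the number of discs. For $l=0$ it is therefore algebraic. In general, the upper and lower Riemann sums are computable by quantifier elimination. They converge to the mean, because the function is continuous off a null set. For the polydisc the curvature is found by computing a rank.

For the converse it suffices to realize each toric period $c\in(0,1)$ as a multiplicity with $r=1$. By Lemma 2.2, $c$ is the mean of a bounded rational function on some $\mathbb T^l$. If $c$ is algebraic, take $l=0$.

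Put $J=2^l$, and choose $q$ with $(2J+1)n^{-q}<\min(c,1-c)$. Choose distinct words $\alpha_1,\dots,\alpha_{2J}$ of length $q$. There is a projection $e$, a finite sum of projections $v_\gamma v_\gamma^*$, which is orthogonal to the ranges of the $v_{\alpha_j}$ and satisfies
$$
n^{-q-1}<c-\varphi(e)<n^{-q}.
$$
Define $\rho_0\in(0,1)$ by
$$
c=\varphi(e)+n^{-q}\rho_0+n^{-q-1}(1-\rho_0).
$$
Then $\rho_0$ is the mean of a bounded rational function $\rho$ on the same torus.

Replace $\rho$ by the average of its translates by the $N$-torsion points of $\mathbb T^l$. These averages are rational, have the same mean, and are Riemann sums of $\rho$. They therefore converge to $\rho_0$ uniformly off a null set, and we may assume $0<\rho<1$ almost everywhere.

Pfister's theorem [20] states that a nonnegative rational function of $l$ variables over a real closed field is a sum of $2^l$ squares. Thus $\rho=\sum_{j=1}^Ja_j^2$ and $1-\rho=\sum_{j=1}^Jb_j^2$, with $a_j,b_j$ rational. Set
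$$
w(\zeta)=\sum_{j=1}^J\big(a_j(\zeta)v_{\alpha_j}+b_j(\zeta)v_{\alpha_{J+j}}v_1\big).
$$
For almost every $\zeta$, this is an isometry with $ew=0$ and
$$
\varphi(ww^*)=n^{-q}\rho+n^{-q-1}(1-\rho).
$$
Let $h$ be a common denominator of the $a_j,b_j$. The row $[\,e\ \ hw\,]$ has entries in $\mathcal L$, and its range projection is $e+ww^*$, of weight $c$. Apply Corollary 1.3 to its adjoint. ∎

## 3. Polyballs with two noncommutative factors

In this section we prove part (4) of the main theorem. We may assume that $k=2$ and $n_1,n_2\ge2$.

Let $X=X_1\times X_2$, where $X_i=\{1,\dots,n_i\}^{\mathbb N}$. We view a point of $X$ as a pair of stacks, with the first letters on top. Give $X\times\{1,\dots,r\}$ the product $\mu$ of the uniform probability measure and counting measure.

The map $1_{\alpha X}\mapsto v_\alpha v_\alpha^*$ identifies $L^\infty(\mu)$ with a diagonal subalgebra of $M_r(\mathcal R)$, on which $\varphi_r$ is integration. By (1.1), the indicators of clopen sets lie in the centralizer of $\varphi_r$.

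A *rule* $(\alpha;s)\to(\beta;s')$ is the map $(\alpha x,s)\mapsto(\beta x,s')$. Its *weight* is $\mathbf n^{|\alpha|-|\beta|}$, the factor by which it multiplies $\mu$. A *machine* is a finite set of rules with disjoint domains. It defines a partial map $\sigma$.

Fix clopen sets $E$ and $H$, the initial set and the alarm set. Let $E_t$ be the set of $x\in E$ for which $\sigma^tx$ is defined. For $x\in E_t$, let $J_t(x)$ be the product of the weights of the first $t$ rules applied, and put $J_t=0$ elsewhere. Let $\Omega$ be the set of $x\in E$ whose orbit never meets $H$.

**Lemma 3.1.** *Suppose that $(t,x)\mapsto\sigma^tx$ is injective on $\{(t,x):t\ge0,\ x\in E_t\}$. Let $K\geq2$ be an integer greater than the number of rules. Then one can effectively find finitely many polynomials with integer coefficients, generating $\mathcal M\subset\mathcal F\otimes\mathbb C^r$, such that*
$$
\operatorname{curv}(\mathbf T_{\mathcal M})=\int_\Omega\frac{\sum_{t\geq0} K^{-2t}J_t}{\sum_{t\geq 0}K^{-2t}1_{E_t}}\,d\mu. \tag{3.1}
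$$
*The polynomials are homogeneous if every rule preserves total length.*

*Proof.* Let $V$ be the sum, over all rules, of $v_\beta v_\alpha^*\otimes \epsilon_{s's}$, where $\epsilon_{s's}$ is a matrix unit. Then $\|V\|<K$. By Corollary 1.3, it suffices to compute the weight of the kernel of
$$
a=\begin{bmatrix}(1-1_E)(K-V)\\ 1_H\end{bmatrix}.
$$
Put $G=(1-V/K)^{-1}$ and $W_t=V^t1_E$. The kernel of the first row consists of the vectors
$$
G\eta=\sum_tK^{-t}W_t\eta,\qquad \eta=1_E\eta.
$$

Partition $E_t$ into cylinders on each of which $\sigma^t$ is a single prefix replacement. Then $W_t$ is the sum of the corresponding partial isometries. By the injectivity hypothesis, $W_t$ is a partial isometry from $1_{E_t}$ onto $1_{\sigma^tE_t}$, and the final projections for different $t$ are orthogonal. Consequently
$$
\|1_HG\eta\|^2=\sum_tK^{-2t}\big\|1_{\{x\in E_t:\ \sigma^tx\in H\}}\,\eta\big\|^2.
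$$
This vanishes exactly when $\eta=1_\Omega\eta$. So the kernel of $a$ is the range of $G1_\Omega$.

Let $D=\sum_tK^{-2t}1_{E_t}$, so that $D\ge1$ on $E$. We have $(G1_\Omega)^*(G1_\Omega)=D1_\Omega$, and hence
$$
\ker a=G\,\frac{1_\Omega}{D}\,G^*=\sum_{t,u}K^{-t-u}\,W_t\frac{1_\Omega}{D}W_u^*.
$$
The series converges in norm. The terms with $t\neq u$ have weight zero, since the final projections of $W_t$ and $W_u$ are orthogonal and lie in the centralizer. The operator $W_t(1_\Omega/D)W_t^*$ is the function $1_\Omega/D$ transported by $\sigma^t$. Its weight is $\int_\Omega (J_t/D)\,d\mu$. Summing gives (3.1). ∎

To obtain a prescribed value we need machines for which $J_t$ is constant. Let $(\mathsf W_e)$ be a standard enumeration of the recursively enumerable sets of nonempty words in $1,\dots,n_1$.

**Lemma 3.2.** *From $e$ one can effectively construct a Turing machine $\mathsf D_e$ with a one-way infinite tape, carrying an input $x\in X_1$ on a read-only track, such that:*

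1. *it runs forever, moves at every step, stays on the tape, and visits every cell;*
2. *the sequence of head moves does not depend on $x$;*
3. *it enters an alarm state at some time if and only if $x$ has a prefix in $\mathsf W_e$.*

*Proof.* At stage $p$ the machine, ignoring its input, lists the words enumerated into $\mathsf W_e$ in $p$ steps. It writes each of them in turn on a separate track, starting at the first cell, and sweeps across it. One extra bit of the state records whether the word agrees with the input. The alarm states are those which end a sweep with agreement. The bit is then reset, and it influences nothing else. The stage ends with a visit to cell $p$. ∎

**Theorem 3.3.** *If at least two of the $n_i$ exceed $1$, then $\mathcal C_r(\mathbf n)$ is the set of upper semicomputable numbers in $[0,r]$. Each of them is attained with integer coefficients.*

*Proof.* One inclusion is in Corollary 1.3. For the other it suffices to realize an upper semicomputable $c\in[0,1)$ with $r=1$. Fix $N\geq1$ with $(1-2^{-N})^2>c$, and write $\natural$ for the word consisting of $N$ letters $1$.

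Given $e$, choose $L$ and distinct codes in $\{1,2\}^L$ for the states of $\mathsf D_e$, for its tape symbols, and for an end marker $\#$. A tape symbol includes the input letter in its cell. Let $b_j$ be the blank symbol with input letter $j$, and let $q_0$ be the initial state.

We represent the Turing machine in state $q$, scanning cell $i$, with cells $1,\dots,p$ created so far, by the pair of stacks
$$
\big(c_i\cdots c_p\,\#\,x_{p+1}x_{p+2}\cdots,\ \ \natural\,q\,c_{i-1}\cdots c_1\,\#\,y\big). \tag{3.2}
$$
Here $i=p+1$ is allowed. We use the following rules.

* (R0) $(\emptyset,\gamma)\to(\#,\ \natural q_0\#\gamma)$, for each word $\gamma\ne\natural$ of length $N$.
* (R1) $(\#j,\ \natural q)\to(b_j\#,\ \natural q)$, for each state $q$ and letter $j$.
* (R2) $(u,\ \natural q)\to(\emptyset,\ \natural q'u')$, if in state $q$ on symbol $u$ the Turing machine writes $u'$, enters $q'$, and moves right.
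* (R3) $(u,\ \natural qd)\to(du',\ \natural q')$, for each tape symbol $d$, if it moves left instead.

The domains are disjoint. Let $E$ be the set of pairs $(x,y)$ for which $y$ does not begin with $\natural$. Let $H$ be the set where the second stack begins with $\natural q$ for an alarm state $q$. The orbit of $(x,y)\in E$ is infinite and simulates $\mathsf D_e$ on input $x$.

We check the injectivity hypothesis. A point of the form (3.2) is not in $E$. Reading each stack in blocks down to the first $\#$ recovers $(x,y)$, because the cells retain their input letters. Hence different orbits are disjoint. An orbit cannot repeat a point, because $p$ tends to infinity along it.

The weight of a rule depends only on its type (R0)–(R3). By Lemma 3.2(2), the sequence of types is the same on every orbit. Thus each $J_t$ is constant on $E$, and the constant is a rational number computable from $e$ and $t$. Take $K$ to be $2^N$ plus the number of rules. Lemma 3.1 gives
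$$
\operatorname{curv}(\mathbf T_{\mathcal M_e})=\rho_e\cdot\operatorname{Prob}\{x\in X_1:\ x\text{ has no prefix in }\mathsf W_e\}, \tag{3.3}
$$
where
$$
\rho_e=\mu(E)(1-K^{-2})\sum_{t\ge0}K^{-2t}J_t.
$$
Since $\mu(E)J_t=\mu(\sigma^tE)\le1$, the number $\rho_e$ is computable, uniformly in $e$. The term $t=0$ shows that $\rho_e\ge(1-2^{-N})^2>c$.

For a finite or infinite word $u$, put $\langle u\rangle=\sum_i(u_i-1)n_1^{-i}$. The set of finite words with $\rho_e\langle u\rangle>c$ is recursively enumerable, uniformly in $e$, because $c$ is upper semicomputable. By Kleene's recursion theorem [25], there is an index $e$ with
$$
\mathsf W_e=\{u:\ \rho_e\langle u\rangle>c\}.
$$
For this index, $x$ has no prefix in $\mathsf W_e$ exactly when $\langle x\rangle\le c/\rho_e$. That event has probability $c/\rho_e$. By (3.3), the curvature is $c$. ∎

**Corollary 3.4.** *Suppose at least two of the $n_i$ exceed $1$, and let $0<\varepsilon<1$. There is no algorithm which, given finitely many integer polynomials in $\mathcal F$, distinguishes curvature $0$ from curvature greater than $1-\varepsilon$. This holds even if one of the two cases is known to occur.*

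*Proof.* Choose $N$ with $(1-2^{-N})^2>1-\varepsilon$. Given a program, let $\mathsf W_e$ consist of all one-letter words if the program halts, and be empty otherwise. By (3.3), the proposed algorithm would solve the halting problem. ∎

Together with Theorem 2.3, this completes the proof of the main theorem.

## 4. Graded modules and the Gauss–Bonnet–Chern formula

In this section we study *graded* finitely presented modules, whose relations are homogeneous for the total degree. Multi-homogeneous relations, as in [24], are much more restrictive. For finitely many of them, the sequence in (0.1) is eventually constant and the curvature is rational.

**Theorem 4.1.** *Suppose at least two of the $n_i$ exceed $1$, and the $n_i$ are not all equal. Then the curvatures of graded finitely presented modules are exactly the nonnegative upper semicomputable numbers.*

*Proof.* Only the realization of $c\in[0,1)$ requires proof.

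Suppose first that there is a disc factor, with coordinate $\zeta$. In the matrix $a$ used for Theorem 3.3, replace each $v_{i,j}$ by $\bar\zeta v_{i,j}$. The entries now have total degree zero. For each $\zeta$ we have applied a gauge automorphism, so the weight of the kernel is unchanged.

Otherwise we may assume that $k=2$ and $2\le n_1<n_2$. We modify the machine of Theorem 3.3 so that all rules preserve total length. The idea is to gain blank tape by rewriting used letters in the larger alphabet.

Keep the state in the coordinate $\{1,\dots,r\}$, and delete the prefix $\natural q$ from the second stack. Rules (R2) and (R3) then preserve total length. Choose $b$ with $n_1^{b+2}\le n_2^b$. For each of the lengths $(b+1)L$ and $(b+2)L$, fix an injection $\gamma\mapsto\hat\gamma$ from words of that length in the first alphabet to words of length $bL$ in the second. Let $o$ be the word consisting of $bL$ letters $1$.

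Introduce new states $\ast$, $[q,\gamma]$ and $\bar q$. Replace (R0) by
$$
(\gamma,\emptyset;\ast)\to(\#,\ \#\hat\gamma;\ q_0),
$$
for words $\gamma$ of length $(b+2)L$. Replace (R1) by the following rules. Here $\gamma$ has length $(b+1)L$, its first letter is $j$, and $u,u'$ are tape symbols.
$$
\begin{aligned}
(\#\gamma,\emptyset;q)&\to(o\,b_j\#,\ \emptyset;\ [q,\gamma]),\\
(o,u;[q,\gamma])&\to(o\,u,\ \emptyset;\ [q,\gamma]),\\
(o,\#;[q,\gamma])&\to(\emptyset,\ \#\hat\gamma;\ \bar q),\\
(uu',\emptyset;\bar q)&\to(u',\ u;\ \bar q),\\
(u\#,\emptyset;\bar q)&\to(u\#,\ \emptyset;\ q).
\end{aligned}
$$
These rules create a new cell, carry $\gamma$ to the left end of the tape, store it as $\hat\gamma$ beneath the marker, and return. They have disjoint domains and preserve total length.

Take $E=X\times\{\ast\}$, and let $H$ correspond to the alarm states. Any later point on an orbit determines the number of cells, and therefore the number of stored words. These words, together with the state and the unread part of the first stack, recover the initial point. The number of cells tends to infinity, so Lemma 3.1 applies.

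The Turing machine reads the first letters of successive disjoint blocks, so its input is uniformly distributed. Each $J_t$ is again a computable constant, now bounded by $r$. Thus (3.3) holds with $\mu(E)=1$. Taking $K$ large makes $\rho_e>c$, and the recursion theorem finishes the proof as before. ∎

When all $n_i$ are equal, rules that preserve total length also preserve measure, and blank tape cannot be created.

**Theorem 4.2.** *Let $k\ge2$ and $n_1=\dots=n_k=n\ge2$.*

1. *The curvature of a graded finitely presented module can be approximated effectively from its relations.*
2. *There is such a module, with integer coefficients, whose curvature is transcendental.*
3. *It is undecidable whether such a module has curvature zero.*

*Proof.* (1) We use a Følner argument, as in [7]. Let the relations $f_j$ have total degree at most $d$. For large $t$, put
$$
Q=\Big\{\mathbf q:\ q_i\ge d\text{ for all }i,\ \textstyle\sum_i q_i=t\Big\},\qquad P_Q=\sum_{\mathbf q\in Q}P_{\mathbf q}.
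$$
Let $u(Q)$ be the dimension of the span of all the vectors $P_QS_\alpha f_j$. Let $\ell(Q)$ be the dimension of the span of those $S_\alpha f_j$ which lie in the range of $P_Q$. Both integers are computable, and
$$
\ell(Q)\le\operatorname{trace}[P_{\mathcal M}P_Q]\le u(Q).
$$

The same inequalities hold for every translate $Q+\mathbf p$ with $\mathbf p\in\mathbb Z_+^k$. If $P_{Q+\mathbf p}S_\alpha f_j\neq0$, then $\alpha=\gamma\alpha'$ with $|\gamma|=\mathbf p$, and this vector equals $S_\gamma P_QS_{\alpha'}f_j$. These $S_\gamma$ have orthogonal ranges. So translation multiplies both $u$ and $\ell$ by $\mathbf n^{\mathbf p}$. Letting $\mathbf p\to\infty$ and using (0.1), we obtain
$$
\frac{\ell(Q)}{|Q|\,n^t}\le m(\mathcal M)\le\frac{u(Q)}{|Q|\,n^t}.
$$
A nonzero vector counted for $u(Q)$ but not for $\ell(Q)$ has $|\alpha_i|<d$ for some $i$. There are $O(t^{k-2}n^t)$ such vectors, while $|Q|$ has order $t^{k-1}$. The two bounds therefore differ by $O(1/t)$.

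(2) and (3). Let $A\subset\mathbb N$ be decided by a deterministic machine which, on unary input $j$, stays within its $j$ cells and stops. Code its tape symbols, with marks for the first and last cells, by words of a fixed length $L$. Regard the two stacks as the two halves of a tape divided into blocks of length $L$, and keep the state in $\{1,\dots,r\}$. Every Turing step is then a rule preserving total length.

Let $E$ consist of the configurations in a special initial state which scan a blank block. The machine marks that block and moves right across the run of blanks. If the run has length $j$, it marks the last blank and decides between the marks whether $j\in A$. It changes nothing outside these $j$ blocks. Let $H$ correspond to the rejecting state.

Every later configuration determines the initial one: locate the zone by the nearest marks and make it blank again. No orbit repeats a point. So Lemma 3.1 applies, with $J_t=1_{E_t}$, and gives
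$$
\operatorname{curv}(\mathbf T_{\mathcal M})=\mu(\Omega)=(1-n^{-L})\sum_{j\in A}n^{-Lj}.
$$
For $A=\{1!,2!,3!,\dots\}$ this number is transcendental, by Liouville's theorem. For (3), let $A$ be the set of $j$ such that a given Turing machine halts within $j$ steps. The curvature is zero exactly when that machine never halts. ∎

On the biball with equal factors, Arveson's formula survives if the Betti numbers are weighted and one of them is allowed to be an infinite series.

**Corollary 4.3.** *Let $\mathbf n=(n,n)$ with $n\geq2$, and let $\mathbf T_{\mathcal M}$ be graded and finitely presented. Consider the minimal graded free resolution of its underlying algebraic module over the tensor product of the two free algebras. Let $b_{ij}$ be the number of generators of degree $j$ in the $i$-th term. Then the series $\beta_i=\sum_jb_{ij}n^{-j}$ converge, and*
$$
\operatorname{curv}(\mathbf T_{\mathcal M})=\beta_0-\beta_1+\beta_2.
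$$
*The numbers $\beta_0$ and $\beta_1$ are rational, while $\beta_2$ can be transcendental.*

*Proof.* Let $h(t)$ be the dimension of the part of $\mathcal M^\perp$ of total degree $t$. Averaging (0.1) over $q_1+q_2=t$ gives
$$
\frac{h(t)}{(t+1)n^t}\longrightarrow\operatorname{curv}(\mathbf T_{\mathcal M}).
$$
The algebra is connected and graded, has global dimension two, and has Hilbert series $(1-nz)^{-2}$. Hence
$$
(1-nz)^2\sum_th(t)z^t=\sum_j(b_{0j}-b_{1j}+b_{2j})z^j.
$$
Only finitely many $b_{0j}$ and $b_{1j}$ are nonzero. As $z\uparrow1/n$, the left side tends to the curvature. Monotone convergence gives the finiteness of $\beta_2$ and the formula. The last assertion follows from Theorem 4.2(2). ∎
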